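\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\ms}{\medskip}
\newcommand{\noi}{\noindent}
\newcommand{\q}{{\cal Q}}
\newcommand{\A}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\spn}{\operatorname{span}}
\def\endproof{\hfill $\Box$}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
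\newtheorem{lem}{Lemma}

\begin{document}

\title{On quantizing finite-dimensional basic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the obstruction to polynomial quantization known for nilpotent basic algebras is present for all basic algebras of type R, and for no larger class of Lie algebras closed under taking subalgebras. A solvable basic algebra never has an injective polynomial quantization. A semisimple one can be quantized only on a nilpotent orbit, and then only trivially. Finally, we construct two quantizable basic algebras which contain the Heisenberg algebra; one is solvable, and the other has an injective quantization. These disprove a conjecture of Gotay and Grabowski.
\end{abstract}

\section{Introduction}

This paper concerns Groenewold--Van Hove obstructions to quantization. Fix a finite-dimensional basic algebra $\fb$ on a connected symplectic manifold $M$, and let $P(\fb)$ be the Poisson algebra of polynomials in $\fb$. One asks whether $(P(\fb),\fb)$ has a quantization, that is, roughly, a Lie representation of $P(\fb)$ by symmetric operators which is irreducible on $\fb$. (The definitions are recalled in \S2.)

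The answer is known to be negative for the Heisenberg algebra \cite{Gro}, for e(2) on the cylinder \cite{GGru}, for compact $M$ \cite{GGG}, and, by the theorem of Gotay and Grabowski \cite{GG}, for every nilpotent $\fb$. It is positive for the affine algebra a(1) \cite{GG} and for nilpotent orbits of semisimple algebras \cite{Go2}, where one may send all terms of degree $\geq 2$ to zero. For the remaining orbits of semisimple algebras Gotay \cite{Go2,Go3} obtained an obstruction, assuming that the quantization takes values in the associative algebra generated by the image of $\fb$. Whether this assumption can be dropped was left open in \cite{Go2}, even for sl$(2,\R)$. In \cite[\S6]{GG} it is conjectured that there is an obstruction exactly when Poisson brackets can lower degree in $P(\fb)$.

A real Lie algebra is of \emph{type R} if each $\ad b$ has only imaginary eigenvalues (zero included). Our main result is (\S5):

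\begin{thm}\label{thm:R}
If the basic algebra $\fb$ is of type R, then $(P(\fb),\fb)$ has no quantization. Conversely, every finite-dimensional real Lie algebra not of type R has a subalgebra isomorphic to a basic algebra for which a quantization exists.
\end{thm}

This contains the first four no-go theorems above. It also covers the Euclidean, oscillator, Galilei and Mautner algebras, since its proof does not use minimality of $\fb$. Beyond type R we prove two further results (\S6).

\begin{thm}\label{thm:solv}
Let $\fb$ be solvable or, more generally, have compact Levi factor. Then no quantization of $(P(\fb),\fb)$ is injective. If $P(\fb)$ has no nonzero proper Poisson ideal, there is no quantization at all.
\end{thm}

\begin{thm}\label{thm:ss}
Let $\fb$ be semisimple. Then $(P(\fb),\fb)$ has a quantization iff $M$ is a nilpotent orbit, and in that case every quantization vanishes on the homogeneous polynomials of degree $\geq 2$.
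\end{thm}

Existence in Theorem~\ref{thm:ss} is due to Gotay \cite[Thm.~1.1]{Go2}. The rest was known for sl$(2,\R)$, and the ``only if'' part for general $\fb$, under the assumption mentioned above.

All three theorems rest on an algebraic no-go theorem for the powers of a single observable (\S3), together with a method for deducing Von Neumann rules from invariant tensors (\S4).

One might now expect an obstruction whenever $1\in\{\fb,\fb\}$, which is the most drastic way to lower degree. This is false (\S7).

\begin{thm}\label{thm:ex}
There are finite-dimensional basic algebras with $1\in\{\fb,\fb\}$ of each of the following kinds:
\begin{enumerate}
\item[{\rm (i)}] $\fb$ is solvable, and $(P(\fb),\fb)$ has a quantization;
\item[{\rm (ii)}] $(P(\fb),\fb)$ has an injective quantization.
\end{enumerate}
\end{thm}

Thus the conjecture of \cite{GG} fails, even for solvable algebras. Moreover, in the first assertion of Theorem~\ref{thm:solv} one can neither drop the hypothesis nor replace ``not injective'' by ``nonexistent'' when $1\in\{\fb,\fb\}$.

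\section{Background}

We use the definitions of \cite{GG}, with $\dim M>0$ and the convention $\{p,q\}=1$. A \emph{basic algebra} is a Lie subalgebra $\fb\subset C^\infty(M)$ such that:
\begin{enumerate}
\item[(B1)] it is finitely generated,
\item[(B2)] the Hamiltonian vector fields $X_b=\{b,\cdot\}$, $b\in\fb$, are complete,
\item[(B3)] these fields span every tangent space (``transitivity''), and $\fb$ separates the points of $M$, and
\item[(B4)] no proper subalgebra has these properties.
\end{enumerate}
Our basic algebras are finite-dimensional. The simply connected group $B$ of $\fb$ then acts transitively, and $M$ is a coadjoint orbit in $\fb^*$ \cite[Prop.~2]{Go1}. Write $P=P(\fb)$ and $\cP=P\otimes\C$. The algebra $\cP$ is a domain, as it consists of analytic functions on $M$. By transitivity, only constants commute with $\fb$.

A \emph{quantization} of $(P,\fb)$ is a linear map $\q$ from $P$ to symmetric operators on a common invariant dense domain $D$ in a separable Hilbert space, such that:
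\begin{enumerate}
\item[(Q1)] $\q(\{f,g\})=\frac{i}{\hbar}[\q(f),\q(g)]$,
\item[(Q2)] $\q(1)=I$,
\item[(Q3)] $\q(f)$ is essentially self-adjoint whenever $X_f$ is complete,
\item[(Q4)] only scalars, among bounded operators, strongly commute with $\q(\fb)$,
\item[(Q5)] some set of Lie generators of $\q(\fb)$ has a dense set of separately analytic vectors in $D$, and
\item[(Q6)] $\q$ is injective on $\fb$.
\end{enumerate}
By \cite{FS}, $\q|\fb$ then integrates to an irreducible unitary representation of $B$.

Extend $\q$ complex linearly to $\cP$, and let $\A$ be the associative algebra generated by $\q(\cP)$. Each $T\in\A$ has a formal adjoint $T^\dagger\in\A$. The derivations $\delta_fT=\frac{i}{\hbar}[\q(f),T]$ make $\A$ a $\cP$-module on which $\fb$ acts locally finitely. We need a version of Schur's lemma. For $\lambda=0$ it is essentially \cite[Prop.~3]{GG}; the general case uses an argument familiar from \cite{DM}.

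\begin{prop}\label{prop:schur}
For each linear $\lambda:\fb\to\C$, the space of $T\in\A$ with $\delta_bT=\lambda(b)T$ for all $b\in\fb$ has dimension at most one.
\end{prop}

\noi\emph{Proof.} Let $D_\omega\subset D$ be the space of vectors analytic for each of the generators in (Q5). Let $\q(b)$ be one of these, and put $S=\frac{i}{\hbar}\q(b)$ and $U_t=\exp(t\bar S)$. For any $T\in\A$ and $\psi\in D_\omega$, local finiteness gives
\[
\|S^kT\psi\|^2\leq\sum_{l}\binom{2k}{l}\|S^{2k-l}\psi\|\,\|(\delta_b^lT)^\dagger T\psi\|\leq C^{k+1}(2k)!\,.
\]
Hence $\A$ preserves $D_\omega$.

Now let $T\neq0$ have weight $\lambda$, and let $\bar T$ be the closure of $T|D_\omega$; it is nonzero because $T^\dagger\neq0$. For $\psi\in D_\omega$ the curve $t\mapsto(U_t\psi,e^{-t\lambda(b)}U_tT\psi)$ is real analytic on $\R$, and its derivatives $(S^k\psi,TS^k\psi)$ at $0$ lie in the graph of $\bar T$. So the whole curve does, and $U_t\bar TU_{-t}=e^{t\lambda(b)}\bar T$. By irreducibility $\bar T$ is injective with dense range, so $\bar T=V|\bar T|$ with $V$ unitary.

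If $T'\neq 0$ has the same weight, then $V^{-1}V'$ and $|\bar T|^{-is}|\bar T'|^{is}$, $s\in\R$, commute with the groups $U_t$ and are therefore scalars. Thus $\bar T'$ is a multiple of $\bar T$. Taking formal adjoints shows that $T'$ is the same multiple of $T$ on all of $D$. \endproof

\section{An Algebraic No-Go Theorem}

In this section $\cP$ may be any unital complex Poisson algebra, $\A$ any unital associative algebra over $\C$, and $\q:\cP\to\A$ any linear map satisfying (Q1). Say that $e\in\cP$ obeys the \emph{weak Von Neumann rule} if the commuting elements $E_k=\q(e^k)$ satisfy
\begin{equation}\label{eq:vn}
E_{j+1}E_{k+1}=E_1E_{j+k+1}\qquad(j,k\geq0).
\end{equation}

\begin{thm}\label{thm:alg}
Suppose $\q(\{\cP,\cP\})\neq0$. Then there is a proper Poisson ideal $\cJ$ with $\q(\{\cJ,\cP\})=0$, whose radical $\cN$ is again a proper Poisson ideal, such that for every $e$ obeying the weak Von Neumann rule:
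\begin{enumerate}
\item[{\rm (i)}] $e^n(\ad e)^n\cP\subset\ker\q$ for some $n$, and
\item[{\rm (ii)}] $\{e,\cP\}\subset\cN$.
\end{enumerate}
\end{thm}

\noi\emph{Proof.} The construction of $\cJ$ follows Grabowski \cite{Gra}. Let $L=\ker\q$ and $L'=\{f\mid\{f,\cP\}\subset L\}$. Then $L'$ is a proper Lie ideal containing $L$, and it is closed under products because $\{fg,h\}=\{f,gh\}+\{g,fh\}$. Let $\cJ$ be the associative ideal generated by $\{L',L'\}$; it is a Poisson ideal. For $f,g\in L'$ we have $h\{f,g\}=\{f,hg\}-\{f,h\}g\in L'$, so $\cJ\subset L'$. Hence $\cJ$ is proper and $\q(\{\cJ,\cP\})=0$. In characteristic zero the radical of an ideal is stable under every derivation preserving the ideal, so $\cN$ is Poisson. For $f\in L$,
\[
2\{f,h\}^2=\{f,\{f,h^2\}\}-2h\{f,\{f,h\}\}\in\cJ,
\]
and therefore $\{L,\cP\}\subset\cN$.

(i) Put $\partial=\ad e$, and let $\cal C$ be the unital algebra generated by the $E_k$. The commutative algebra ${\cal C}\otimes{\cal C}$ acts on $\A$ by left and right multiplication. Let $\cal E$ be its quotient by the annihilator of $\q(\cP)$, and let $u_k\in\cal E$ be the class of $\frac{i}{\hbar k}(E_k\otimes1-1\otimes E_k)$. By (Q1),
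\[
u_k\q(f)=\q(e^{k-1}\partial f),
\]
so the $u_k$ also satisfy (\ref{eq:vn}). Every complex solution of (\ref{eq:vn}) has the form $(at^{k-1})_{k\geq1}$, with $0^0=1$. A character $\chi$ of $\cal E$ therefore gives $\chi(u_k)=cr^{k-1}$ and
\[
kcr^{k-1}=at^{k-1}-a't'^{\,k-1}\qquad(k\geq1)
\]
for suitable constants. If $cr\neq0$, the generating function of the left side has a double pole, while that of the right side does not. So $\chi(u_2)=cr=0$ for every $\chi$.

It follows that $u_2$ is nilpotent. Otherwise ${\cal E}[u_2^{-1}]$ would have a residue field, which has at most countable dimension over $\C$ and so equals $\C$; this would give a character with $\chi(u_2)\neq0$. As $u_2^n\q(f)=\q(e^n\partial^nf)$, (i) follows.

(ii) By (i) and $\{L,\cP\}\subset\cN$ we have $e^n\partial^{n+1}\cP\subset\cN$. Given $g\in\cP$, apply this to $1,g,\dots,g^{n+1}$ in the identity
\[
\sum_{j}\binom{n+1}{j}(-g)^{n+1-j}\,\partial^{n+1}(g^j)=(n+1)!\,(\partial g)^{n+1}.
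\]
As $\cN$ is radical, we get $e\{e,g\}\in\cN$. Bracketing with $g$ and multiplying by $\{e,g\}$ gives $\{e,g\}^3\in\cN$, and so $\{e,g\}\in\cN$. \endproof

\section{Von Neumann Rules}

Let $\q$ be a quantization of $(P,\fb)$. Since $\fb$ is transitive it is not abelian, so Theorem~\ref{thm:alg} applies by (Q6). We keep its notation.

Define $\mu:\cP\otimes\cP\to\A$ by $\mu(f\otimes g)=\q(f)\q(g)$. Subscripts $1,2$ indicate the tensor factor, so that $\phi_1=\phi\otimes1$, $\partial_2=1\otimes\partial$, etc. The derivations $H_f=(\ad f)_1+(\ad f)_2$ satisfy $\mu H_f=\delta_f\mu$. Call $\Omega\in\cP\otimes\cP$ \emph{invariant} if $H_b\Omega=0$ for all $b\in\fb$. Then $\mu(\Omega)$ is a scalar by Proposition~\ref{prop:schur}, whence
\begin{equation}\label{eq:HH}
\mu(H_f\Omega)=\mu(H_gH_f\Omega)=0\qquad(f,g\in\cP).
\end{equation}

\begin{lem}\label{lem:key}
Let $\Omega$ be invariant, $b\in\fb_\C$ and $\partial=\ad b$. Then
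\[
\mu\big((\phi_1-\phi_2)(\psi_1-\psi_2)\,\partial_1^2\Omega\big)=0
\]
in each of the following cases:
\begin{enumerate}
\item[{\rm (a)}] $\phi,\psi$ are polynomials in $b$;
\item[{\rm (b)}] $\phi,\psi\in\cR$ and $\Omega\in\cR\otimes\cR$, where $\cR\subset\cP$ is a $\fb$-stable associative subalgebra with $\{\cR,\cR\}=0$.
\end{enumerate}
\end{lem}

\noi\emph{Proof.} For each admissible $\phi$ there is $\tilde\phi\in\cP$ with $\ad\tilde\phi=\phi\partial$. In case (a) take an antiderivative of $\phi$; in case (b) take $\phi b$, the equality then holding on $\cR$. Since $\partial_2\Omega=-\partial_1\Omega$, we have $H_{\tilde\phi}\Omega=(\phi_1-\phi_2)\partial_1\Omega$. With $\chi=\psi\,\partial\phi$, a second application gives
\[
H_{\tilde\psi}H_{\tilde\phi}\Omega=H_{\tilde\chi}\Omega+(\phi_1-\phi_2)(\psi_1-\psi_2)\,\partial_1^2\Omega .
\]
Now use (\ref{eq:HH}). \endproof

\begin{prop}\label{prop:simple}
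Every simple ideal $\fs$ of $\fb_\C$ is contained in $\cN$.
\end{prop}

\noi\emph{Proof.} Let $\Omega=\sum x_i\otimes x^i$, for bases of $\fs$ dual under the Killing form $\kappa$. Take for $b$ a highest root vector $e$. On $\fs$ the map $\partial^2$ is a nonzero multiple of $x\mapsto\kappa(e,x)e$, so $\partial_1^2\Omega$ is a nonzero multiple of $e\otimes e$. Lemma~\ref{lem:key}(a), with $\phi=e^j$ and $\psi=e^k$, is then exactly (\ref{eq:vn}). By Theorem~\ref{thm:alg}, the ideal $\fs\cap\cN$ of $\fs$ contains $\{e,\fs\}\neq0$. \endproof

\begin{prop}\label{prop:trans}
Suppose $q_1,\dots,q_d\in\cP$ satisfy $\{b,q_i\}=\sum_ja_{ij}(b)q_j+c_i(b)$ for all $b\in\fb$, where the $c_i(b)$ are constants and the matrices $a(b)$ are constant and skew. If $a(b)=0$ and $\sum c_i(b)^2\neq0$ for some $b$, then $(P,\fb)$ has no quantization.
\end{prop}

\noi\emph{Proof.} The tensor $\Omega=\sum(q_i\otimes1-1\otimes q_i)^2$ is invariant, and for the given $b$ we have $\partial_1^2\Omega=2\sum c_i(b)^2\neq0$. For a quantization $\q$, Lemma~\ref{lem:key}(a) yields $\q(b^j)\q(b^k)=\q(b^{j+k})$. By Theorem~\ref{thm:alg}, the proper ideal $\cN$ then contains a nonzero constant $\{b,q_i\}$, which is absurd. \endproof

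\section{Proof of Theorem~\ref{thm:R}}

Suppose that $\fb$ is of type R and $\q$ is a quantization. Choose $\R\subset W\subset\fb+\R$ so that $W/\R$ is a minimal ideal of $(\fb+\R)/\R$. The image $\fk$ of $\fb$ in ${\rm gl}(W/\R)$ is irreducible, hence reductive. All its eigenvalues are imaginary, so its semisimple part is compact. Its center lies in a real division algebra, and so is zero or spanned by a complex structure. Thus $\fk$ generates a compact group $K$. Let $q_1,\dots,q_d\in W$ project to an orthonormal basis for a $K$-invariant inner product. We distinguish three cases.

\ms\noi\emph{Case 1: $W/\R$ is not abelian.} Then it is compact and simple, and $\fs=\{W,W\}$ is an ideal of $\fb$ isomorphic to it. The sum of the squares of an orthonormal basis of $\fs$ is invariant, hence a positive constant. By Proposition~\ref{prop:simple} it lies in $\cN$, a contradiction.

\ms\noi\emph{Case 2: some $b\in\fb$ has $\{b,W\}=\R$.} This is excluded by Proposition~\ref{prop:trans}. (Every nilpotent $\fb$ falls under this case.)

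\ms\noi\emph{Case 3: neither of these holds.} Then $\{W,W\}=0$, and the action of $\fb$ on $W$ factors through $\fk$, which is nonzero by transitivity. Let $b_j\in\fb$ project to an orthonormal basis for an invariant inner product on $\fk$, and put $\Delta=\sum(\ad b_j)^2$. On $W$ this operator commutes with $\fb$ and kills $\R$, and on $W/\R$ it is a negative scalar. So $\fa=\Delta W$ is an invariant complement to $\R$, and we may take $q_i\in\fa$. Then $K$ acts on the algebra $\cR$ generated by $W_\C$, and $\sum q_i^2$ is a positive constant.

Let $\cal S$ be the span of the tensors $(\phi_1-\phi_2)(\psi_1-\psi_2)$ with $\phi,\psi\in\cR$. This is the space of symmetric tensors killed by the multiplication $\cR\otimes\cR\to\cR$, so it is stable under multiplication by symmetric tensors. The same is therefore true of
\[
{\cal Z}=\{u\in\cR\otimes\cR\mid\mu(u{\cal S})=0\}.
\]
By Lemma~\ref{lem:key}(b), $\Delta_1\Omega\in\cal Z$ for every invariant $\Omega\in\cR\otimes\cR$. The invariant tensor $\Theta=\sum q_i\otimes q_i$ is an eigenvector of $\Delta_1$ with nonzero eigenvalue. Hence $\Theta\in\cal Z$, and so $\Theta^2\in\cal Z$.

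Now $\Delta_1$ is diagonalizable on the invariant tensors, and its kernel there consists of the constants. Thus $\Theta^2=\gamma+\Delta_1\Omega$, where $\Omega$ is invariant and the constant $\gamma$ is the average of $\Theta^2$ over $K$ in the first variable. As a function on $M\times M$, $\Theta^2$ is nonnegative and is positive on the diagonal, so $\gamma>0$. Hence $1\in\cal Z$, that is,
\[
\q(\phi\psi)=\q(\phi)\q(\psi)\qquad(\phi,\psi\in\cR).
\]
Theorem~\ref{thm:alg} now gives $\fa=\{\fa,\fb\}\subset\cN$. So the positive constant $\sum q_i^2$ lies in $\cN$, a contradiction.

\ms

For the converse, take a Lie algebra not of type R, and an element $x$ such that $\ad x$ has an eigenvalue with positive real part. Let $\alpha$ be an eigenvalue of largest real part and $y$ an eigenvector, chosen real if $\alpha$ is real. Then $[y,\bar y]=0$, since $2\re\alpha$ is not an eigenvalue. So $x,\re y,\im y$ span a subalgebra isomorphic to
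\[
\fa_\alpha=\spn\{p,\ \re e^{\alpha q},\ \im e^{\alpha q}\}\subset C^\infty(\R^2).
\]
This algebra satisfies (B1)--(B3). It is minimal, because $p+\phi(q)$ and any nonzero function of $q$ in $\fa_\alpha$ generate it. The algebra $P(\fa_\alpha)$ is free, since $e^{\alpha q}$ and $e^{\bar\alpha q}$ are algebraically independent when $\alpha\notin\R$. So the construction of \cite[\S6]{GG} applies. Send the terms of degree $\geq2$, which form a Lie ideal, to zero, and represent $\R\oplus\fa_\alpha$ by $-i\hbar\,d/dq$ and multiplication operators, on the analytic vectors of the corresponding unitary representation in $L^2(\R)$. That representation is irreducible because $e^{\alpha q}$ separates points and the translations are transitive. \endproof

\section{Solvable and Semisimple Basic Algebras}

The next lemma is the only step in our obstruction results that uses (B4).

\begin{lem}\label{lem:min}
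If $\fb$ has compact Levi factor and $\fb'=\{\fb,\fb\}\neq\fb$, then some nonconstant element of $P$ commutes with $\fb'$.
\end{lem}

\noi\emph{Proof.} Suppose not. Let $f$ be a $\fb'$-invariant element of the fraction field of $P$. The ideal $\{v\in P\mid vf\in P\}$ contains a finite-dimensional irreducible $\fb'$-module. The algebra $\fb'$ is the sum of the compact Levi factor and an ideal acting nilpotently, so this module has an invariant inner product. The sum of the squares of an orthonormal basis is a nonzero $\fb'$-invariant, hence a constant. Thus $f\in P$, and $f$ is constant.

Let $X\subset\fb_\C^*$ be the Zariski closure of $M$. Being a derived algebra, $\ad\fb'_\C$ is the Lie algebra of a connected algebraic group. This group has no nonconstant rational invariants on $X$, so by Rosenlicht's theorem \cite{Ro} it has a dense open orbit. That orbit meets $M$. Since $B$ normalizes $\fb'$, we get $T_mX=\fb'_\C\cdot m$ for all $m\in M$. In particular $\fb'$ is transitive.

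Suppose that $m$ and $m+\lambda$ are points of $M$ which agree on $\fb'$. Then $\lambda$ is fixed by $B$, so $M+\lambda=M$, and $X$ contains the line $m+\C\lambda$. Hence $\lambda\in T_mM$. But $\lambda$ is killed by the differentials of the elements of $\fb'$, which span $T_m^*M$, so $\lambda=0$. Thus $\fb'$ satisfies (B1)--(B3), contrary to (B4). \endproof

\ms\noi\emph{Proof of Theorem~\ref{thm:solv}.} Let $\q$ be a quantization. If $\fb'=\fb$, the radical acts nilpotently and $\fb$ is of type R, which Theorem~\ref{thm:R} excludes. So by Lemma~\ref{lem:min} the centralizer of $\fb'$ in $\cP$ is larger than $\C$. On it $\fb$ acts by commuting locally finite operators. If these were all locally nilpotent, there would be a nonconstant $q$ with $\{\fb,q\}\subset\C$, contrary to Proposition~\ref{prop:trans} with $d=1$. Hence there is $y\neq0$ in $\cP$ with $\{b,y\}=\lambda(b)y$ and $\lambda\neq0$. Choose $x\in\fb_\C$ with $\{x,y\}=y$, and put $E_k=\q(y^k)$.

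Both $E_2$ and $E_1^2$ have weight $2\lambda$, so by Proposition~\ref{prop:schur} there is a nontrivial relation $\alpha E_2=\beta E_1^2$. The derivation $\delta_{xy^{j-1}}$ sends $E_k$ to $kE_{j+k-1}$. Applying it gives $\alpha E_{j+1}=\beta E_1E_j$ for all $j\geq1$. If $\alpha\neq0$, (\ref{eq:vn}) follows at once. If $\alpha=0$, then $E_1E_k=0$ for all $k$; applying the derivation again gives $E_jE_k=0$, so (\ref{eq:vn}) still holds.

By Theorem~\ref{thm:alg}(i), the kernel of $\q$ contains
\[
y^n(\ad y)^n(x^n)=(-1)^nn!\,y^{2n}\neq0.
\]
The kernel is stable under complex conjugation, so $\q$ is not injective on $P$. By Theorem~\ref{thm:alg}(ii) we have $y\in\cN$. So $\cN\cap P$ contains $y\bar y$, and is a nonzero proper Poisson ideal. \endproof

\ms\noi\emph{Proof of Theorem~\ref{thm:ss}.} Let $\q$ be a quantization. By Proposition~\ref{prop:simple}, the ideal $\fm\subset\cP$ generated by $\fb$ lies in $\cN$, and so is proper. An invariant polynomial on $\fb^*$ without constant term restricts to a constant lying in $\fm$. It therefore vanishes on $M$, which means that $M$ is nilpotent. Conversely, nilpotent orbits can be quantized by \cite[Thm.~1.1]{Go2}.

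A nilpotent orbit is a cone, so $\cP=\bigoplus\cP_k$ is graded, with $\{\cP_k,\cP_l\}\subset\cP_{k+l-1}$. Some power of $\fm$ lies in $\cJ$, and $\cP_k=\{\fb,\cP_k\}$ for $k\geq1$ by complete reducibility. Hence $\q(\cP_k)=0$ for large $k$. Suppose that the largest $k$ with $\q(\cP_k)\neq0$ is at least $2$, so that $\q(\cP_{2k-1})=0$.

Choose a highest weight vector $f\in\cP_k$ with $F=\q(f)\neq0$. Its weight $\lambda$ is nonzero. Apply (\ref{eq:HH}) with $g=f$ to the Casimir tensor $\sum x_i\otimes x^i$ of $\fb_\C$. The terms containing $\{f,\{f,\cdot\}\}$ drop out, leaving
\[
0=\sum\q(\{f,x_i\})\,\q(\{f,x^i\})=(\lambda,\lambda)F^2 .
\]
Here only the Cartan subalgebra contributes, since one of any two opposite root vectors kills $f$. So $F^2=0$. But $F$ commutes with $F^\dagger=\q(\bar f)$, as $\{f,\bar f\}\in\cP_{2k-1}$. Therefore $\|F^\dagger F\psi\|=\|F^2\psi\|=0$ for $\psi\in D$, and $F=0$, a contradiction. \endproof

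\section{Quantizable Basic Algebras}

We now prove Theorem~\ref{thm:ex}. For a real polynomial $F=p\cdot Y(q)+\phi(q)$ on $T^*\R^m$, define an operator on Schwartz space by
\[
\Op(F)=-i\hbar\big(Y+\tfrac12\operatorname{div}Y\big)+\phi .
\]
The map $\Op$ is injective and satisfies (Q1) and (Q2). For a polynomial $f(q,p)$ on $\R^{2m}$ put
\[
\hat f=\pi\cdot X_f+f-p\cdot\partial f/\partial p,
\]
where $\pi$ denotes the momenta on $T^*\R^{2m}$. Then $f\mapsto\hat f$ is an injective Lie homomorphism, and $\Op(\hat f)$ is Van Hove's prequantization \cite{vH}. The following criterion goes back to Nelson (cf.\ \cite[\S2.6]{AM}).

\begin{lem}\label{lem:esa}
If almost every trajectory of $Y$ exists for all time, then $\Op(F)$ is essentially self-adjoint.
\end{lem}

\noi\emph{Proof.} Let $\chi$ be a test function supported in the open set, of full measure, on which the flow exists for $|t|\leq1$. Transport along the flow solves $\dot\chi_t=\frac{i}{\hbar}\Op(F)\chi_t$, $\chi_0=\chi$, by test functions of constant norm. If $\Op(F)^*\psi=\pm i\hbar\psi$, then $\langle\psi,\chi_t\rangle$ equals $\langle\psi,\chi\rangle$ times $e^t$ or $e^{-t}$. So $|\langle\psi,\chi\rangle|\leq e^{-1}\|\psi\|\,\|\chi\|$ for a dense set of $\chi$, and $\psi=0$. \endproof

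\ms

In both examples $M$ is a cotangent bundle, and $\fb$ consists of functions affine in the momenta whose vector fields on the base are complete. So (B1) and (B2) hold. Condition (B3) holds once these fields are transitive on the base and the functions of position in $\fb$ give an injective immersion of it.

For (Q4) we use the following standard fact. Suppose that the multiplication operators in $\q(\fb)$ separate the points of an open set of full measure, on which the flows of the first order operators act transitively. Then a bounded operator in the commutant is multiplication by an invariant function, and hence is a scalar.

\subsection*{A solvable example}

Let $(u_1,u_2,y,s_1,\dots,s_4)$ be coordinates on $\C^7$, with holomorphic momenta $(\pi_1,\pi_2,\eta,\sigma_1,\dots,\sigma_4)$. Let $M$ be the cotangent bundle of $\{y\neq0\}$, viewed as a real symplectic manifold of dimension $28$. Then $\{\re F,\re G\}=\re\{F,G\}$ for holomorphic $F,G$. Give $\C[u]$ an auxiliary Poisson bracket with $\{u_1,u_2\}_0=1$, and define $X_h$ and $\hat h$ for $h\in\C[u]$ by the formulas above, with $(p,q)=(u_1,u_2)$.

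Let $\fh\subset\C[u]$ be the real Lie algebra of affine functions with complex coefficients. There is a real Lie homomorphism $\nu$ from $\fh$ to functions on $M$ given by
\begin{gather*}
\nu(1)=0,\qquad\nu(i)=\sigma_1s_4,\\
\nu(u_1)=\sigma_2s_4,\quad\nu(iu_1)=\sigma_3s_4,\quad\nu(u_2)=\sigma_1s_3,\quad\nu(iu_2)=\sigma_1s_2 .
\end{gather*}
Put
\[
\fl=\spn_\C\{y\eta,\ \sigma_j,\ y,\ ys_j,\ yu_k\},\qquad
\fb=\{\re(\hat h+\nu(h)+\ell)\mid h\in\fh,\ \ell\in\fl\}.
\]
Then $\fb\cong\fh\ltimes\fl$ is solvable of dimension $30$, and $1\in\{\fb,\fb\}$. The center of the copy of $\fh$ is spanned by $1$ and $c=\re(\sigma_1s_4)$. The functions $y,ys_j,yu_k$ are global coordinates on the base, and (B1)--(B3) hold.

At a point with $s=\sigma=0$ the isotropy algebra is $\spn\{1,c\}$, by a dimension count. So a transitive subalgebra $\fc$ satisfies $\fc+\spn\{1,c\}=\fb$. It then contains every element of $\fh$ modulo the center of $\fh$, and taking brackets shows that it contains $1$ and $c$. This proves (B4).

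The remaining $28$ basis elements of $\fb$ are coordinates on $M$. Hence $P$ is obtained from a free polynomial algebra by adjoining $c$, which satisfies
\begin{equation}\label{eq:rel}
|y|^2c=\re\big(\bar y\cdot\sigma_1\cdot ys_4\big).
\end{equation}
The polynomial $|y|^2$ is irreducible over $\R$ and does not divide the right side. By Gauss's lemma, (\ref{eq:rel}) generates all relations.

Let $\cL=\C[u,y,s,\eta,\sigma]$. Identify ${\cal T}=\C[u]\oplus\cL$ with the Lie algebra of functions $\hat h+\ell$, so that
\[
\{(h,\ell),(h',\ell')\}=\big(\{h,h'\}_0,\ X_h\ell'-X_{h'}\ell+\{\ell,\ell'\}\big).
\]
Give $\cal T$ the product $(h,\ell)(h',\ell')=(hh',h\ell'+h'\ell)$. The bracket on $\cL$ is $\C[u]$-bilinear, and the Leibniz rule follows directly. So $\cal T$ is a Poisson algebra in which $\cL$ has square zero. The Lie homomorphism
\[
\re(\hat h+\nu(h)+\ell)\mapsto(h,\nu(h)+\ell)
\]
from $\fb$ to $\cal T$ preserves $1$. Every term of (\ref{eq:rel}) has at least two factors from $\re\fl$, and so maps to zero. The homomorphism therefore extends to a Poisson homomorphism $f\mapsto(h_f,\ell_f)$ on $P$. Here $\ell_f$ lies in $\C[u]\cdot(\fl+\nu(\fh))$, and is thus affine in the momenta. On the Schwartz space of $\C^7$ define
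\[
\q(f)=\Op\big(\re(\hat h_f+\ell_f)\big).
\]

Conditions (Q1) and (Q2) hold by construction. On $\fb$ we have $\q=\Op$, which gives (Q4) and (Q6). The elements of $\fb$ have degree at most two, so the Hermite functions are analytic vectors and (Q5) holds.

We claim that \emph{every} $\q(f)$ is essentially self-adjoint. Its vector field is $\dot u=X_h(u)$, with $h=h_f$, together with affine equations for $(y,s)$ whose coefficients are polynomials in $u$. By Lemma~\ref{lem:esa} it suffices to show that almost every real-time trajectory of $X_h$ in $\C^2$ is complete. We may assume $h$ is nonconstant. On a regular level curve of $h$ the field $X_h$ extends meromorphically to the smooth compactification. An incomplete trajectory reaches a puncture in finite time. At such a puncture the field has the local form $w^{-k}\partial/\partial w$ with $k\geq0$, and only finitely many trajectories begin or end there. So the incomplete trajectories form a null set in each regular level curve, and hence in $\C^2$. This proves (Q3), and with it Theorem~\ref{thm:ex}(i). \endproof

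\subsection*{An injective example}

The idea is to enlarge the Heisenberg algebra until prequantization becomes irreducible, while making every added observable necessary for (B3). The closest precedent is Gotay's irreducible prequantization of the torus \cite{Go4}, where the basic algebra is infinite-dimensional.

Let $V=\R^5$. Let $M\subset\R^{20}$ be the cotangent bundle of $V\times(V\setminus0)$, and write $(x,z)$ for points of the base. Let $\fs\cong{\rm sl}(V)$ consist of the momentum functions of the diagonal action, and $\ft\cong V$ of those of the translations of $x$. With products taken in the symmetric algebra of $V$, put
\[
v_0=1,\qquad v_1=x,\qquad v_2=x^2+z^2,\qquad v_3=x^3+3xz^2+z^3 .
\]
Let $F_k\cong S^kV^*$ be the span of the components of $v_k$. The derivative of $v_k$ with respect to $x$ in a direction $a$ is $kav_{k-1}$. Hence
\[
\fb=\fs\oplus\ft\oplus F_0\oplus F_1\oplus F_2\oplus F_3
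\]
is a Lie algebra, of dimension $85$, and $1\in\{\fb,\fb\}$. The $v_k$ determine $x$, $z^2$ and $z^3$, and (B1)--(B3) hold.

Let $\fc\subset\fb$ be a transitive and separating subalgebra. Its image in ${\rm sl}(V)$ is transitive on $V\setminus0$, and so acts irreducibly on $V$. As $\dim V$ is odd, it acts absolutely irreducibly. The irreducible subalgebras of sl$(5,\C)$ are sl$(2,\C)$, so$(5,\C)$ and sl$(5,\C)$. The first two preserve a quadratic form, which is incompatible with transitivity. So $\fc$ maps onto ${\rm sl}(V)$.

By the Levi--Malcev theorem we may conjugate $\fc$ so that it contains $\fs$. The six summands of $\fb$ are irreducible and pairwise inequivalent $\fs$-modules, so $\fc$ is the sum of some of them. Transitivity at $x=0$ requires $\ft\subset\fc$. All summands but $F_3$ are invariant under the cotangent lift of $z\mapsto-z$, so separation requires $F_3\subset\fc$. Since $\ft$ and $F_3$ generate $F_2,F_1,F_0$, we get $\fc=\fb$. Thus $\fb$ is basic.

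Let $\q(f)=\Op(\hat f)$ on the Schwartz space of $\R^{20}$. This map is injective and satisfies (Q1), (Q2) and (Q6). As $M$ has full measure, Lemma~\ref{lem:esa} gives (Q3).

Take the Fourier transform in the momenta of $M$, with dual variables $(\xi,\zeta)$. Then $\fs\oplus\ft$ acts on functions of $r=(x,z,\xi,\zeta)$ through the tangent lift of its action on the base. The space $F_k$ acts by multiplication by the components of $w_k=v_k+dv_k(\xi,\zeta)$.

The products of polynomials with $\exp(-|r|^4)$ are dense in $L^2$. They are analytic vectors for multiplication by polynomials of degree at most three. They are also analytic vectors for affine vector fields, since they keep a bound $C\exp(-|r|^4/2)$ under the flow for small complex time. This gives (Q5).

The group ${\rm SL}(V)\ltimes V$ is transitive on the open set, of full measure, where $\xi,z,\zeta$ are linearly independent. For (Q4) it remains to show that $w=(w_1,w_2,w_3)$ is injective there. Translations of $x$ act on $w$ by affine maps, so we may assume $w_1=x+\xi=0$. Then
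\[
w_2=z^2+2z\zeta-\xi^2,\qquad w_3=2\xi^3+z^3+3z(z-2\xi)\zeta .
\]
The tensor $w_2$ has rank three, so it determines the span of $\xi,z,\zeta$. Regard $w_2=0$ and $w_3=0$ as curves in the projective plane on which $\xi,z,\zeta$ are homogeneous coordinates. The only singular point of the cubic is the node $\xi=z=0$, with tangent lines $z=0$ and $z=2\xi$. The conic passes through the node, with tangent line $z=0$. So $w$ determines each of these two lines. On the first $w_3=2\xi^3$, and on the second $w_3=\frac54z^3$.

Consequently, if $(\xi',z',\zeta')$ gives the same $w$, then
\[
z'\in\R z,\quad z'-2\xi'\in\R(z-2\xi),\quad\xi'-\xi\in\R z,\quad z'-z\in\R(z-2\xi).
\]
These force $z'=z$ and $\xi'=\xi$, and then $w_2$ gives $\zeta'=\zeta$. This proves (Q4), and with it Theorem~\ref{thm:ex}(ii). \endproof

\ms\noi\emph{Remarks.} 1. The last quantization is defined on all polynomials on $\R^{20}$, not only on $P(\fb)$.

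\vskip 6pt

2. In \cite{Go3} the conjecture is stated for quantizations valued in the algebra generated by $\q(\fb)$: these should exist iff the ideal of $M$ in $S(\fb)$ is homogeneous. This version fails for a simpler reason. On $T^*(\C\setminus0)$ take $\fb=\re\spn_\C\{y\eta,y^2,y^3\}$. Up to conjugacy a transitive subalgebra contains $\re\C y\eta$, and both remaining summands are needed to separate points, so $\fb$ is basic. The ideal of $M$ is generated by the real and imaginary parts of $(y^2)^3-(y^3)^2$. It is not homogeneous, but its elements have no constant or linear terms. So discarding the terms of degree $\geq2$ is a well defined Lie homomorphism $P\to\R\oplus\fb$. Composing it with $\Op$, on the analytic vectors in $L^2(\C)$, gives a quantization.

\vskip 6pt

3. We have not classified all quantizable basic algebras, and Theorem~\ref{thm:ex} shows that lowering of degree cannot be the criterion. By Theorems~\ref{thm:solv} and \ref{thm:ss}, simplicity of the Poisson algebra $P(\fb)$ forces an obstruction when $\fb$ has compact Levi factor or is semisimple. We do not know whether it does so for every $\fb$.

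\end{document}
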